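\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{subsection}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Sub}{\mathfrak S}
\newcommand{\us}{\underline s}
\newcommand{\f}{\mathbf f}
\newcommand{\bt}{\mathbf t}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\pd}{\pi_1^{\mathrm d}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pr}{pr}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\title{Cycle bases and discrete fundamental groups of subexpression graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

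\begin{document}

\begin{abstract}
Shchigolev showed that the cycle space modulo $2$ of a subexpression graph is spanned by triangles, squares and cycles of lengths $d+2$, where $d$ divides a finite entry of the Coxeter matrix. We prove that the proper divisors can be discarded, and that a suitable family of the remaining cycles bounds the cells of a contractible complex. We then construct an invariant which decides, for every subexpression graph, whether cycles of lengths $3$ and $4$ generate its integral cycles. For a finite Coxeter group and a long expression, we compute the fundamental group modulo these cycles. It is finite and abelian, and has order $3$ for the symmetric groups $S_n$, $n\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a Coxeter system $(W,S)$ of finite rank with Coxeter matrix $m(s,t)$, an \emph{expression} $\us=(s_1,\dots,s_n)\in S^n$ and an element $w\in W$. The \emph{subexpression graph} $\Sub(\us,w)$ has as vertices the sequences $\gamma\in\{0,1\}^n$ whose \emph{target} $s_1^{\gamma_1}\cdots s_n^{\gamma_n}$ equals $w$. Two vertices are adjacent if they differ in exactly two positions, and we say that the edge \emph{flips} these positions. We always assume that there is at least one vertex.

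Here are three examples, in which $s\ne t$. The graph $\Sub((s,s,s),1)$ is complete on four vertices, and $\Sub((s,s,t,t),1)$ is a $4$-cycle. If $m=m(s,t)$ is finite, $\us=(s,t,s,\dots)$ has length $m+2$ and $w$ is the product of its entries, then $\Sub(\us,w)$ is an $(m+2)$-cycle (Example~\ref{ex:polygon}).

Shchigolev \cite[Theorems 1 and 2]{Sh} proved that $\Sub(\us,w)$ is connected and that its cycle space over $\mathbb F_2$ is spanned by cycles of lengths\footnote{The length $4$ is not listed separately in \cite[Theorem 2]{Sh}. It occurs in the proof and in Table~1 of that paper, and our second example shows that it has to be included.} $3$, $4$ and $d+2$, where $d$ runs through the divisors of the finite numbers $m(s_i,s_j)$. Our first result removes the proper divisors, replaces a spanning set by a basis, and passes from homology modulo $2$ to homotopy.

\begin{Theorem}\label{thm:basis}
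The graph $\Sub(\us,w)$ has a family of cycles, each of length $3$, $4$ or $m(s_i,s_j)+2<\infty$, such that attaching a disc along each of them produces a contractible complex. In particular, these cycles normally generate the fundamental group of the graph and form a basis of its cycle space over any coefficient ring.
\end{Theorem}

By the three examples, no length can be deleted from this list. For the dihedral group of order $24$, for instance, the list $3,4,5,6,8,14$ of \cite{Sh} becomes $3,4,14$.

One may next ask when the long cycles are needed in an individual graph, and how many of them. A \emph{square} is a $4$-cycle that flips two disjoint pairs of positions alternately. It is \emph{crossing} if these pairs are $\{i,k\}$ and $\{j,l\}$ with $i<j<k<l$, and \emph{noncrossing} otherwise. Let $X(\us,w)$ be the complex obtained from $\Sub(\us,w)$ by filling all triangles and all noncrossing squares. If all cycles of lengths $3$ and $4$ are filled, the fundamental group of the resulting complex is the \emph{discrete fundamental group} of the graph \cite{BKLW}, which we denote by $\pd(\Sub(\us,w))$.

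Let $\cP$ be the set of finite parabolic subgroups of rank two, that is, of conjugates of the subgroups $\langle s,t\rangle$ with $s,t\in S$ and $2\le m(s,t)<\infty$. For $P\in\cP$, put $m_P=|P|/2$. Apart from triangles and noncrossing squares, Theorem~\ref{thm:basis} uses only certain oriented $(m_P+2)$-cycles modelled on the third example, which we call \emph{$P$-polygons} (Definition~\ref{def:polygon}). Consider the finite abelian group
$$
M(W)=\bigoplus_{[P]}\Z/m_P,
$$
the sum being over the conjugacy classes in $\cP$. Let $z_P$ be the element $1$ of the summand indexed by $[P]$.

\begin{Theorem}\label{thm:invariant}
There is a homomorphism $h:H_1(\Sub(\us,w);\Z)\to M(W)$ that vanishes on triangles and noncrossing squares and takes every $P$-polygon to $z_P$. Moreover, the following conditions are equivalent:
\begin{enumerate}
\item the group $\pd(\Sub(\us,w))$ is trivial;
\item the cycles of lengths $3$ and $4$ generate $H_1(\Sub(\us,w);\Z)$;
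\item the graph contains no $P$-polygon with $m_P\ge3$.
\end{enumerate}
\end{Theorem}

For sufficiently long expressions, $h$ is a complete invariant. Suppose that $W$ is finite, with longest element $w_0$, and let $\mu$ be the largest entry of its Coxeter matrix. We call $\us$ \emph{long} if some subsequence of it is a concatenation of $6(\mu+2)$ reduced expressions of $w_0$. We have not tried to optimize this number. For fixed $W$, the proportion of long expressions among those of length $n$ tends to $1$.

\begin{Theorem}\label{thm:stable}\leavevmode
\begin{enumerate}
\item If $W$ is finite and $\us$ is long, then for every $w$ the map $h$ induces isomorphisms
$$
\pi_1(X(\us,w))\cong M(W),\qquad
\pd(\Sub(\us,w))\cong\bigoplus_{[P]}\Z/m'_P,
$$
where $m'_P=m_P/\gcd(m_P,2)$.
\item For arbitrary $W$, $\us$ and $w$, there is an expression $\underline u$ with the following property. A loop $\zeta$ in $\Sub(\us,w)$, with zeros appended to its vertices, is null-homotopic in $X(\us\,\underline u,w)$ if and only if $h(\zeta)=0$.
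\end{enumerate}
\end{Theorem}

Tensoring (i) with $\mathbb F_2$ brings us back to the setting of \cite{Sh}. For a long expression, the cycle space modulo $2$ is spanned by the cycles of lengths $3$ and $4$ together with one $P$-polygon for each class $[P]$ with $4\mid m_P$, and no smaller number of additional cycles is enough. In particular, pentagons are no longer needed modulo $2$, although they cannot be expressed through shorter cycles over $\Z$. Table~1 gives the outcome for several types.

\begin{center}
\small
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
type & $A_{n\ge2},D_n,E_n$ & $B_2$ & $B_{n\ge3}$ & $F_4$ & $G_2$ & $H_3,H_4$\\
\hline
lengths, any $\us$ & 3,4,5 & 3,4,6 & 3,4,5,6 & 3,4,5,6 & 3,4,8 & 3,4,5,7\\
lengths mod 2, long $\us$ & 3,4 & 3,4,6 & 3,4,6 & 3,4,6 & 3,4 & 3,4\\
$\pd$, long $\us$ & $\Z/3$ & $\Z/2$ & $\Z/6$ & $\Z/6\oplus\Z/3$ & $\Z/3$ & $\Z/15$\\
\hline
\end{tabular}

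\smallskip
Table 1: Generating lengths and discrete fundamental groups
\end{center}

The closest earlier work is \cite{Sh}. From it we take the description of edges as double folds of galleries, the triangles and squares, and the projection of galleries to a circle. Our polygons are special cases of its dihedral cycles. Our induction on the last letter is modelled on the vertex decomposition of subword complexes by Knutson and Miller \cite{KM}. For the graph of the $n$-dimensional associahedron, Barcelo, Severs and White \cite{BSW} showed that the abelianized discrete fundamental group is free of rank $\binom{n+2}4$. They use edge labels that cancel on squares, and they move pentagons across nets of squares; we follow the same general plan. Cyclic torsion attached to dihedral groups also appears in the third homology of Coxeter groups \cite{Boyd} and of dihedral quandles \cite{No}. These computations suggested the form of $M(W)$, but they are not used below. The proofs rely only on the standard facts recalled in Section~\ref{sec:walls}.

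Sections~2 and~3 introduce the notation and the cycles. Theorems~\ref{thm:basis}, \ref{thm:invariant} and~\ref{thm:stable} are proved in Sections~4, 5 and~6 respectively.

\section{Basics}

\subsection{Walls, chambers and panels}\label{sec:walls}
Let $V$ be the geometric representation of $W$ and $C\subset V^*$ the open fundamental chamber. A reflection $t$ has a positive root $\alpha_t\in V$ and a wall $H_t\subset V^*$. Adjacent chambers $xC$ and $xsC$ share a relatively open \emph{panel}. It lies in the wall of $xsx^{-1}$ and meets no other wall, and this wall is the only one separating the two chambers.

The Tits cone $\bigcup_x x\overline C$ is convex, and the stabilizers of its points are exactly the parabolic subgroups. Its interior $U$ consists of its points with finite stabilizer, so $U$ contains all chambers and panels. See \cite[Ch.~V, \S4]{Bo} and \cite{Vi}.

The roots of $P\in\cP$ span a plane $V_P\subset V$. If $\alpha_t\in V_P$, then $t$ fixes a point with stabilizer $P$, and so $t\in P$. Hence two distinct reflections belong to at most one member of $\cP$.

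\begin{lemma}\label{lem:meet}
Let $r\ne t$ be reflections. If $H_t$ strictly separates two panels lying in $H_r$, or if $rt=tr$, then $r,t\in P$ for some $P\in\cP$.
\end{lemma}
\begin{proof}
The set $H_r\cap H_t\cap U$ is not empty. In the first case it meets any segment joining the two panels. In the second case it contains the barycentre of any $\langle r,t\rangle$-orbit in $U$. This set is open in $H_r\cap H_t$, and there are countably many walls. It therefore has a point that lies only on walls containing $H_r\cap H_t$. The stabilizer of this point is a finite parabolic subgroup whose roots span $\R\alpha_r+\R\alpha_t$.
\end{proof}

\subsection{Circles}
Let $P\in\cP$ and $m=m_P$. The rays in $V_P^*$ form a circle $\Sigma_P$. The walls of $P$ meet it in $2m$ points, called \emph{nodes}, and we give length $1$ to each arc between consecutive nodes. An element $g\in W$ induces an isometry $\Sigma_P\to\Sigma_{gPg^{-1}}$. A \emph{coordinate} on $\Sigma_P$ is an isometry with $\R/2m\Z$ taking nodes to integers. It numbers the reflections of $P$:
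$$
r_a(x)=2a-x,\qquad r_{a+m}=r_a\qquad(a\in\Z).
$$
The \emph{displacement} of a path in $\Sigma_P$ is the increment of its lift to $\R$.

Let $\cC$ be the Cayley graph of $(W,S)$, with a single edge $\{x,xs\}$ for each panel. The stabilizer of this edge is generated by its \emph{reflection} $xsx^{-1}$, which reverses it. Under the restriction $V^*\to V_P^*$, each chamber goes into an open arc of $\Sigma_P$, and each panel lying on a wall of $P$ goes to a node. Accordingly, define $\pr_P:\cC\to\Sigma_P$ as follows. A vertex $x$ goes to the midpoint of the arc of $xC$. An edge with reflection in $P$ goes to the unit segment centred at the corresponding node. All other edges are collapsed. We have $\pr_{gPg^{-1}}\circ g=g\circ\pr_P$.

\section{Subexpressions and galleries}

\subsection{Folding}
For $\gamma\in\{0,1\}^n$, put
$$
\gamma^{<i}=s_1^{\gamma_1}\cdots s_{i-1}^{\gamma_{i-1}},\qquad t_i(\gamma)=\gamma^{<i}s_i(\gamma^{<i})^{-1}.
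$$
The \emph{$i$th panel} of $\gamma$ is the one between $\gamma^{<i}C$ and $\gamma^{<i}s_iC$. The \emph{gallery} of $\gamma$ is the path $[\frac12,n+\frac12]\to\cC$ that leaves $\gamma^{<i}$ at time $i-\frac12$, reaches the midpoint of the edge $\{\gamma^{<i},\gamma^{<i}s_i\}$ at time $i$, and arrives at $\gamma^{<i+1}$ at time $i+\frac12$. Its projection to $\Sigma_P$ is at a node exactly at those integer times $i$ for which $t_i(\gamma)\in P$.

For a set $K$ of positions, let $\f_K\gamma$ be obtained by changing the entries of $\gamma$ in $K$. Changing the $k$th entry applies $t_k(\gamma)$ to the part of the gallery after time $k$. Making the changes from right to left, we see that at time $\tau$ the gallery of $\f_K\gamma$ is the image of the gallery of $\gamma$ under
\begin{equation}\label{eq:fold}
\prod_{k\in K,\ k<\tau}t_k(\gamma),
\end{equation}
with the factors in increasing order of $k$. Thus, for a vertex $\gamma$ of $\Sub(\us,w)$,
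\begin{equation}\label{eq:vertex}
\f_K\gamma\text{ is a vertex}\iff\prod_{k\in K}t_k(\gamma)=1.
\end{equation}
In particular, the neighbours of $\gamma$ are the sequences $\f_{i,j}\gamma$ with $t_i(\gamma)=t_j(\gamma)$. This common reflection is the \emph{colour} of the edge. It is the same when computed at the other endpoint.

\subsection{Triangles and squares}\label{sec:squares}
A triangle flips pairs of the form $\{i,j\}$, $\{j,k\}$, $\{i,k\}$, and its three edges have the same colour. If two consecutive edges of a $4$-cycle flip a common position, then the cycle has a chord and splits into two triangles. Otherwise its opposite edges flip the same pair, and it is a square. By \eqref{eq:vertex}, two edges at a vertex that flip disjoint noncrossing pairs always lie in a noncrossing square.

\subsection{Polygons}
A \emph{pattern} is a finite sequence of reflections. A vertex $\gamma$ \emph{realizes} the pattern $(u_0,\dots,u_q)$ at positions $p_0<\dots<p_q$, called \emph{marks}, if $t_{p_a}(\gamma)=u_a$ for all $a$. Once a realization is fixed, we abbreviate $\f_{\{p_a\,\mid\, a\in K\}}\gamma$ to $K$, for $K\subset\{0,\dots,q\}$.

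A set of integers $K=\{k_1<\dots<k_{2l}\}$ is the boundary of a unique finite union of unit intervals $[a,a+1]$. The number of these intervals is
$$
\wt K=(k_2-k_1)+\dots+(k_{2l}-k_{2l-1}).
$$
Fix $P\in\cP$ and a coordinate on $\Sigma_P$, and let $m=m_P$. The product $r_{k_1}\cdots r_{k_{2l}}$ is the rotation by $-2\wt K$. It is trivial exactly when $m$ divides $\wt K$.

Suppose that $\gamma$ realizes $(r_0,r_1,\dots,r_{m+1})$. Since $m+1<2m$, the subsets of $\{0,\dots,m+1\}$ that give vertices are $\varnothing$ and the even subsets of weight $m$, namely
$$
K_a=\{0,m+1\}\mathbin\triangle\{a,a+1\},\qquad 0\le a\le m.
$$

\begin{definition}\label{def:polygon}
The sequence $(r_0,\dots,r_{m+1})$, for any coordinate on $\Sigma_P$, is a \emph{polygon pattern} of $P$. Given a realization of it at $\gamma$, the oriented cycle $\varnothing,K_0,K_1,\dots,K_m,\varnothing$ is a \emph{$P$-polygon} based at $\gamma$. Triangles, noncrossing squares and polygons are called \emph{basic cycles}.
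\end{definition}

The successive edges of the polygon flip the marks with indices
\begin{equation}\label{eq:flips}
\{1,m+1\},\ \{0,2\},\ \{1,3\},\ \dots,\ \{m-1,m+1\},\ \{0,m\}.
\end{equation}
Hence every basic cycle flips each position either twice or not at all.

Let $d_b$ be the displacement of the projected gallery of $\gamma$ between the times $p_b$ and $p_{b+1}$, where $0\le b\le m$. Then $d_b\equiv1\pmod m$. The number of elements of $K_a$ not exceeding $b$ is even only for $b=a$. By \eqref{eq:fold}, the corresponding displacements for the vertex $K_a$ are therefore
\begin{equation}\label{eq:steps}
-d_0,\ \dots,\ -d_{a-1},\ d_a,\ -d_{a+1},\ \dots,\ -d_m.
\end{equation}

\begin{example}\label{ex:polygon}
Let $P=\langle s,t\rangle$ with $s,t\in S$, and choose the coordinate so that $s=r_0$ and $t=r_{-1}$. The subexpression $(1,\dots,1)$ of $(s,t,s,\dots)$ has reflections $r_0,r_1,r_2,\dots$. If the length is $m+2$, its graph has the vertices $\varnothing,K_0,\dots,K_m$ and no others. Symmetric difference with $\{0,m+1\}$ turns these sets into the pairs of consecutive residues modulo $m+2$. So there are no chords, and the graph is a single polygon.
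\end{example}

\section{Proof of Theorem~\ref{thm:basis}}

\subsection{Bridges}
Let $n\ge1$ and $t=ws_nw^{-1}$. For every vertex $\gamma$ we have $\gamma^{<n}\in\{w,ws_n\}$, so all vertices have the same $n$th panel and $t_n(\gamma)=t$. The side of $H_t$ containing $C$ will be called \emph{near}, and the other one \emph{far}. A vertex $\gamma$ is \emph{upper} if $\gamma^{<n}C$ is on the far side, and \emph{lower} otherwise. Deleting the last entry identifies the subgraphs induced on the upper and on the lower vertices with the two graphs $\Sub((s_1,\dots,s_{n-1}),x)$, where $x\in\{w,ws_n\}$.

The remaining edges are those flipping $n$. We call them \emph{bridges}. The gallery of an upper vertex crosses $H_t$ before time $n$, so every upper vertex is an endpoint of a bridge. A basic cycle contains two bridges or none. Let $\sim$ be the equivalence relation on bridges generated by lying on a common basic cycle.

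\begin{lemma}\label{lem:bridges}
If the upper subgraph is connected, then all bridges are equivalent.
\end{lemma}
\begin{proof}
Two bridges at the same vertex lie in a triangle. Thus each upper vertex determines an equivalence class. Call an edge of the upper subgraph \emph{good} if its endpoints determine the same class, and \emph{bad} otherwise. It suffices to show that there are no bad edges.

Consider an upper edge $\{\gamma,\f_{i,k}\gamma\}$, where $i<k<n$. If its colour is $t$, it lies in a triangle with two bridges. If $t_j(\gamma)=t$ for some $j<i$ or some $k<j<n$, it lies in a noncrossing square with two bridges flipping $\{j,n\}$. In both cases the edge is good. We obtain:
\begin{itemize}
\item[($*$)] For a bad edge, $t_j(\gamma)\ne t$ whenever $j\le i$ or $k\le j<n$. Hence the $i$th panel is strictly on the near side of $H_t$, and the $k$th panel is strictly on the far side.
\end{itemize}

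Suppose that a bad edge exists. Choose one with $k-i$ minimal, and let $r$ be its colour. There is no $j$ with $i<j<k$ and $t_j(\gamma)=r$, since otherwise its endpoints would be joined by two good edges flipping $\{i,j\}$ and $\{j,k\}$. By ($*$) and Lemma~\ref{lem:meet}, we have $r,t\in P$ for some $P\in\cP$. Put $m=m_P$.

Choose the coordinate on $\Sigma_P$ in which the far side projects to $(0,m)$ and the $n$th panel projects to $m$. The $k$th panel projects to an integer $y$ with $0<y<m$. The $i$th panel projects to the other fixed point $y-m$ of $r$. Between the times $i$ and $k$, the projected gallery stays in one of the two open half-circles bounded by these points, and $\f_{i,k}$ exchanges the two possibilities. After interchanging the endpoints of the edge if necessary, we may assume that it stays in $(y-m,y)$. By ($*$), it stays in $(0,m)$ from time $k$ until it reaches $m$ at time $n$. Consequently there are positions
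$$
i=p_{y-m}<p_{y-m+1}<\dots<p_y=k<\dots<p_m=n
$$
such that the projected gallery of $\gamma$ is at the node $a$ at time $p_a$.

For $y\le b\le m$, let $e_b$ be the edge at $\gamma$ flipping $\{p_{b-m},p_b\}$. Then $e_y$ is our bad edge. For $y\le b<m$, the marks $p_{b-m},\dots,p_{b+1}$ define a polygon $\Pi_b$ based at $\gamma$, with first edge $e_{b+1}$ and last edge $e_b$.

By \eqref{eq:flips}, the two edges of $\Pi_{m-1}$ adjacent to $e_{m-1}$ are bridges. So $e_{m-1}$ is good. If $b<m-1$, then $\Pi_b$ lies in the upper subgraph, and all its displacements $d_a$ are congruent to $1$ modulo $2m$. By \eqref{eq:steps}, the two panels flipped by its edge $\{K_a,K_{a+1}\}$ project to the same node. They cannot be strictly separated by $H_t$, so this edge is good by ($*$). Thus every edge of $\Pi_b$ other than $e_b$ and $e_{b+1}$ is good, and $e_b$ is good if $e_{b+1}$ is. By descending induction $e_y$ is good, a contradiction.
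\end{proof}

\subsection{Choosing the cycles}

\begin{proposition}\label{prop:basis}
There are a spanning tree $T$ of $\Sub(\us,w)$, an enumeration $e_1,\dots,e_N$ of the edges outside $T$, and basic cycles $B_1,\dots,B_N$ such that
$$
e_j\in B_j\subset T\cup\{e_1,\dots,e_j\}\qquad(1\le j\le N).
$$
In particular, the graph is connected.
\end{proposition}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. If there are no upper vertices, the inductive hypothesis applies directly. Otherwise there is a bridge, both subgraphs are nonempty, and we apply the hypothesis to each of them. By Lemma~\ref{lem:bridges}, the bridges can be listed as $b_0,b_1,\dots$ so that each $b_j$ with $j>0$ lies on a basic cycle whose only other bridge comes earlier. Let $T$ consist of the two trees and $b_0$. List first the edges and cycles already chosen in the two subgraphs, and then $b_1,b_2,\dots$ with their cycles.
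\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Attach discs along $B_1,\dots,B_N$. Collapsing the $j$th disc through $e_j$ for $j=N,\dots,1$ leaves the tree $T$, so the complex is contractible. To obtain the stated lengths, apply this construction in the standard parabolic subgroup generated by the entries of $\us$. There every $m_P$ has the form $m(s_i,s_j)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:invariant}}

The galleries of two adjacent vertices differ by a closed path in $\cC$, which has a winding number on each circle $\Sigma_P$. Along a loop in $\Sub(\us,w)$ these numbers add up to zero. We lift them to an extension with kernel $M(W)$ and define $h$ as the sum of the lifts.

\subsection{Winding numbers}
Let $\Omega_P=H_1(\Sigma_P;\Z)$. Its two generators are the orientations of $\Sigma_P$. The group $W$ acts on $\Omega=\bigoplus_{P\in\cP}\Omega_P$, and the maps $\pr_P$ define a $W$-equivariant homomorphism
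$$
\omega:Z_1(\cC;\Z)\to\Omega
$$
on the group of $1$-cycles. Indeed, a $1$-cycle with nonzero image in $\Omega_P$ contains edges with two distinct reflections of $P$. These determine $P$, so only finitely many components are nonzero.

Let $L$ be the abelian group generated by $M=M(W)$ and by symbols $[o,r]$, where $o$ is an orientation of some $\Sigma_P$ and $r$ is a reflection of the same $P$, subject to the relations
$$
[-o,r]=-[o,r],\qquad [o,r^+]=[o,r]+z_P.
$$
Here $r^+$ is the reflection whose nodes immediately follow those of $r$ in the direction $o$. Choose a coordinate on each $\Sigma_P$, with orientation $o_P$, and put $x_P=[o_P,r_0]$. The relations are equivalent to
\begin{equation}\label{eq:L}
[\pm o_P,r_a]=\pm(x_P+az_P).
\end{equation}
As $m_Pz_P=0$, it follows that $L=M\oplus\bigoplus_P\Z x_P$ as an abelian group. Let $W$ act trivially on $M$ and by $g[o,r]=[go,grg^{-1}]$ on the symbols. The map $[o,r]\mapsto o$ then gives an exact sequence of $W$-modules
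$$
0\to M\to L\to\Omega\to0.
$$

For a reflection $t$, let $L_t\subset L$ be generated by $(t-1)L$ and all symbols of the form $[o,t]$.

\begin{lemma}
The projection maps $L_t$ isomorphically onto $\Omega_t^-=\{v\in\Omega\mid tv=-v\}$.
\end{lemma}
\begin{proof}
We have $(t-1)M=0$, so we may consider the contribution of each $P$ to $L_t$ separately.

If $t\in P$, then $t$ reverses $\Sigma_P$ and $(t-1)[o_P,t]=-2[o_P,t]$. The contribution is generated by $[o_P,t]$.

If $tPt\ne P$, then $P$ and $tPt$ together contribute the single generator $(t-1)x_P$, since $(t-1)tx_P=-(t-1)x_P$.

If $tPt=P$ and $t\notin P$, then $(t-1)V_P\subset V_P\cap\R\alpha_t=0$. So $t$ acts trivially on $V_P$, and there is no contribution.

The generators we have found project to the elements $o_P$ in the first case and $(t-1)o_P$ in the second. These form a basis of $\Omega_t^-$.
\end{proof}

Let $\lambda_t:\Omega_t^-\to L_t$ be the inverse isomorphism. For $g\in W$, $v\in\Omega_t^-$ and $x\in L$ with image $\bar x\in\Omega$, we have
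\begin{equation}\label{eq:lambda}
\lambda_{gtg^{-1}}(gv)=g\lambda_t(v),\qquad \lambda_t((t-1)\bar x)=(t-1)x.
\end{equation}

\subsection{The invariant}
Let $c(\gamma)\in C_1(\cC;\Z)$ be the $1$-chain traced by the gallery of $\gamma$. Consider an edge from $\gamma$ to $\delta=\f_{i,j}\gamma$ of colour $t$. By \eqref{eq:fold},
\begin{equation}\label{eq:diff}
c(\gamma)-c(\delta)=(1-t)b\pm e\pm e',
\end{equation}
where $b$ is the part of $c(\gamma)$ coming from the positions strictly between $i$ and $j$, and $e,e'$ are oriented edges of $\cC$ with reflection $t$. This difference is a $1$-cycle negated by $t$. We may therefore put
$$
v(\gamma,\delta)=\omega\bigl(c(\gamma)-c(\delta)\bigr)\in\Omega_t^-,\qquad
\eta(\gamma,\delta)=\lambda_t(v(\gamma,\delta))\in L.
$$
Clearly $\eta(\delta,\gamma)=-\eta(\gamma,\delta)$. For a loop $\zeta$ in $\Sub(\us,w)$, define $h(\zeta)$ as the sum of $\eta$ over its oriented edges. The corresponding sum of $v$ telescopes to zero, so $h(\zeta)\in M$. This defines the homomorphism $h:H_1(\Sub(\us,w);\Z)\to M$.

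\begin{lemma}\label{lem:vanish}
The map $h$ vanishes on triangles and noncrossing squares.
\end{lemma}
\begin{proof}
A triangle has a single colour $t$, and its value is $\lambda_t(0)=0$. If one pair of a square lies entirely to the left of the other, then opposite edges have the same colour and the same difference \eqref{eq:diff}, and they cancel.

It remains to treat nested pairs. Let $i<j<k<l$, $\gamma'=\f_{j,k}\gamma$, $\delta=\f_{i,l}\gamma$ and $\delta'=\f_{i,l}\gamma'$. The edges $\{\gamma,\delta\}$ and $\{\gamma',\delta'\}$ have the same colour $t$. If $\{\gamma,\gamma'\}$ has colour $r$, then $\{\delta,\delta'\}$ has colour $trt$, and $v(\delta,\delta')=tv(\gamma,\gamma')$. It follows that $v(\gamma',\delta')-v(\gamma,\delta)=(t-1)v(\gamma,\gamma')$. By \eqref{eq:lambda},
$$
\eta(\delta,\delta')=t\eta(\gamma,\gamma'),\qquad
\eta(\gamma',\delta')-\eta(\gamma,\delta)=(t-1)\eta(\gamma,\gamma').
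$$
Hence $\eta(\gamma,\gamma')+\eta(\gamma',\delta')-\eta(\delta,\delta')-\eta(\gamma,\delta)=0$.
\end{proof}

\subsection{Values on dihedral cycles}
Fix $P\in\cP$ and a coordinate on $\Sigma_P$ with orientation $o_P$, and put $m=m_P$. Let $E$ be an oriented edge from $\gamma$ to $\f_{i,j}\gamma$, $i<j$, whose colour lies in $P$. Write this colour as $r_{a(E)}$, and write the displacement of the projected gallery of $\gamma$ between the times $i$ and $j$ as $m\,\kappa(E)$. The integer $\kappa(E)$ counts half-turns. The flip negates this displacement, so the $P$-component of $v(E)$ is $\kappa(E)o_P$.

\begin{lemma}\label{lem:local}
If all colours of a loop $\zeta$ lie in $P$, then
$$
h(\zeta)=\sum_{E\in\zeta}\kappa(E)\,a(E)\,z_P.
$$
\end{lemma}
\begin{proof}
Let $\Omega'=\bigoplus_{Q\ne P}\Omega_Q$, and let $\omega'$ and $v'$ be the components of $\omega$ and $v$ in this $P$-module. For an edge $E$ of colour $t=r_{a(E)}$, we have
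$$
\eta(E)=\kappa(E)[o_P,r_{a(E)}]+\lambda_t(v'(E)).
$$
Since $\sum_E\kappa(E)=0$, the first terms add up to the required expression by \eqref{eq:L}. We shall show that the second terms telescope.

Write $P=g\langle s,s'\rangle g^{-1}$ with $s,s'\in S$. The coset $g\langle s,s'\rangle$ spans a $P$-stable $2m$-cycle $R$ in $\cC$. The reflections of its edges lie in $P$, so $\omega'(R)=0$. Hence $\omega'$ extends $P$-equivariantly to the $1$-chains with boundary supported in $R$: we close such a chain up inside $R$, and the choice does not matter. The group $P$ acts freely on the vertices of $\cC$. So for each vertex $x$ we can choose a path $q_x$ from $R$ to $x$, in such a way that $q_{ux}=uq_x$ for $u\in P$. For an oriented edge $[x,y]$ of $\cC$, put
$$
\varphi([x,y])=\omega'(q_x+[x,y]-q_y).
$$
This is a $P$-equivariant homomorphism $C_1(\cC;\Z)\to\Omega'$ that agrees with $\omega'$ on $1$-cycles.

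We lift it to a $P$-equivariant homomorphism $\tilde\varphi:C_1(\cC;\Z)\to L$. If an oriented edge $e$ has reflection $t\in P$, then $te=-e$, and we set $\tilde\varphi(e)=\lambda_t(\varphi(e))$. This is equivariant by \eqref{eq:lambda}. All other edges have trivial stabilizer in $P$, so we choose arbitrary lifts on representatives of their orbits.

Now let $E=(\gamma,\delta)$ have colour $t\in P$. By \eqref{eq:diff}, the element $\tilde\varphi(c(\gamma))-\tilde\varphi(c(\delta))$ belongs to $L_t$. It projects to $v'(E)$, and therefore equals $\lambda_t(v'(E))$. These differences add up to zero along $\zeta$.
\end{proof}

\begin{lemma}\label{lem:polygon}
The value of $h$ on any $P$-polygon is $z_P$.
\end{lemma}
\begin{proof}
Use the coordinate defining the polygon, and write $d_a=1+m\nu_a$ with $\nu_a\in\Z$. The first edge has colour $r_1$ and $\kappa=1+\nu_1+\dots+\nu_m$. By \eqref{eq:steps}, the edge from $K_a$ to $K_{a+1}$ has colour $r_{-a}$ and $\kappa=\nu_a-\nu_{a+1}$. The last edge has colour $r_0$. The coefficient of $z_P$ in Lemma~\ref{lem:local} is thus
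$$
1+\sum_{a=1}^m\nu_a+\sum_{a=0}^{m-1}a(\nu_{a+1}-\nu_a)=1+m\nu_m,
$$
which is $1$ modulo $m$.
\end{proof}

\begin{lemma}\label{lem:crossing}
A crossing square either splits into two triangles, or has two distinct commuting colours. In the latter case these colours lie in some $P\in\cP$ with $m_P$ even, and the value of $h$ on the square is $(m_P/2)z_P$.
\end{lemma}
\begin{proof}
Let the edges at a vertex $\gamma$ flip $\{i,k\}$ and $\{j,l\}$, where $i<j<k<l$, and have colours $r$ and $t$. Then $rtrt=1$ by \eqref{eq:vertex}. If $r=t$, then $\f_{i,j}\gamma$ is a vertex adjacent to all four vertices of the square; see the convention following this proof. Suppose that $r\ne t$. Lemma~\ref{lem:meet} gives $P$. Since $r$ and $t$ commute, $m=m_P$ is even, and we may take $r=r_0$ and $t=r_{m/2}$. The four colours are $r,t,r,t$.

Let $d$ and $d'$ be the displacements for $\gamma$ from time $j$ to $k$ and from time $k$ to $l$. For a suitable orientation of the square, the two edges of colour $t$ have $m\kappa=d+d'$ and $m\kappa=-(-d+d')$. The sum of their values of $\kappa$ is $2d/m$. This is odd, because $d\equiv m/2\pmod m$. Now apply Lemma~\ref{lem:local}.
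\end{proof}

In the case $r=t$, the phrase ``splits into two triangles'' is shorthand for the following precise statement, which is all that we use. Each of the two paths in the square from $\gamma$ to the opposite vertex can be pushed across two triangles onto the path through $\f_{i,j}\gamma$. The square thus bounds a cone of four triangles and is null-homotopic in $X(\us,w)$.

\begin{proof}[Proof of Theorem~\ref{thm:invariant}]
The properties of $h$ are Lemmas~\ref{lem:vanish} and~\ref{lem:polygon}. Condition (iii) implies (i) by Proposition~\ref{prop:basis}, and (i) implies (ii) by abelianization. By Section~\ref{sec:squares} and Lemma~\ref{lem:crossing}, the values of $h$ on cycles of lengths $3$ and $4$ lie in the subgroup $M_0$ generated by the elements $(m_P/2)z_P$ with $m_P$ even. If $m_P\ge3$, then $z_P\notin M_0$. So (ii) implies (iii).
\end{proof}

\section{Proof of Theorem~\ref{thm:stable}}

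In this section, homotopies take place in $X=X(\us,w)$. By Lemma~\ref{lem:vanish}, the map $h$ is defined on $\pi_1(X,\gamma)$. For a set $A$ of positions, an \emph{$A$-path} is an edge path that flips only positions in $A$. A closed $A$-path is an \emph{$A$-loop}. Paths are concatenated from left to right.

\subsection{Moving a loop}

\begin{lemma}\label{lem:move}
Let $\zeta$ be an $A$-loop based at $\gamma$, and let $t_i(\gamma)=t_j(\gamma)$ with $i\ne j$.
\begin{enumerate}
\item Suppose that $i,j\notin A$, and that either all or none of the elements of $A$ lie between $i$ and $j$. Then $\f_{i,j}\zeta$ is a loop. It is homotopic to $\zeta$, with the base point moving along the edge $\{\gamma,\f_{i,j}\gamma\}$.
\item Suppose that $i\in A$, $j\notin A$, and that either all or none of the elements of $A\setminus\{i\}$ lie between $i$ and $j$. Then replacing $i$ by $j$ in all flips of $\zeta$ gives a loop. It is homotopic to $\zeta$ with the base point fixed.
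\end{enumerate}
\end{lemma}
\begin{proof}
(i) Going along $\zeta$, each edge spans a noncrossing square with the flip $\{i,j\}$. These squares form the homotopy.

(ii) The vertices of $\zeta$ have the form $\f_K\gamma$ with $K\subset A$. Replacing $i$ by $j$ in $K$ leaves the product in \eqref{eq:vertex} unchanged or permutes its factors cyclically. So we get a vertex again. It equals the old one if $i\notin K$, and is joined to it by the flip $\{i,j\}$ if $i\in K$. Consider an edge $\{\f_K\gamma,\f_{K'}\gamma\}$ of $\zeta$. If $i$ lies in neither of $K,K'$, the edge does not change. If $i$ lies in exactly one of them, the old and new edges span a triangle. If $i$ lies in both, they are opposite sides of a noncrossing square. These cells form the homotopy.
\end{proof}

Let $J$ be an interval of positions. The vertices that agree with $\gamma$ outside $J$ form a subexpression graph $\Sub_J(\gamma)$ of the restriction of $\us$ to $J$. In particular, they are connected by $J$-paths. They all have the same reflections at the positions outside $J$.

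We say that $J$ \emph{admits} a pattern $\bt$ at $\gamma$ if some vertex $\delta$ of $\Sub_J(\gamma)$ realizes $\bt$ with marks in $J$. If $\bt$ is a polygon pattern, let $\Pi$ be the resulting polygon based at $\delta$, and let $\sigma$ be any $J$-path from $\gamma$ to $\delta$. We call the class of $\sigma\Pi\sigma^{-1}$ in $\pi_1(X,\gamma)$ a \emph{$J$-copy} of $\bt$. The next lemma is an argument of Eckmann--Hilton type.

\begin{lemma}\label{lem:copies}
Let $J$ and $J'$ be disjoint intervals. In $\pi_1(X,\gamma)$, every $J$-loop commutes with every $J'$-loop, and every $J$-copy of a polygon pattern equals every $J'$-copy of the same pattern.
\end{lemma}
\begin{proof}
We may assume that $J$ precedes $J'$. A flip in $J$ and a flip in $J'$ span a noncrossing square. So the topological product $\Sub_J(\gamma)\times\Sub_{J'}(\gamma)$ is a subcomplex of $X$, and the first claim follows.

Let the two copies be $\sigma\Pi\sigma^{-1}$ and $\sigma'\Pi'\sigma'^{-1}$. Move the base point along the path $(\sigma,\sigma')$ of the product. The copies become two polygons with the same base vertex and the same pattern, whose marks satisfy
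$$
p_0<\dots<p_{m+1}<p'_0<\dots<p'_{m+1}.
$$
Replace $p_0$ by $p'_0$, then $p_1$ by $p'_1$, and so on. At each step, all other positions in use lie between the old mark and the new one. Hence Lemma~\ref{lem:move}(ii) applies.
\end{proof}

Thus, if two disjoint intervals admit a polygon pattern $\bt$ at $\gamma$, then all its copies in either interval coincide. We denote their common value by $\theta_\gamma(\bt)$, the intervals being understood.

\subsection{Relations between polygons}

\begin{proposition}\label{prop:relations}
Let $\mathcal Q\subset\cP$ be finite, and let $m_P\le\mu$ for all $P\in\mathcal Q$. There is a finite set $\mathcal T$ of patterns of length at most $2\mu+2$, containing all polygon patterns of members of $\mathcal Q$, with the following property. Suppose that two disjoint intervals admit every pattern of $\mathcal T$ at $\gamma$. Then:
\begin{enumerate}
\item for a polygon pattern $\bt$ of $P\in\mathcal Q$, the element $\theta_{\gamma,P}=\theta_\gamma(\bt)$ depends only on the conjugacy class of $P$;
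\item $h$ is injective on the subgroup $\Theta_\gamma$ generated by these elements.
\end{enumerate}
\end{proposition}
\begin{proof}
Add finitely many conjugates to $\mathcal Q$ so that any two conjugate members are joined within $\mathcal Q$ by a chain of conjugations by reflections. Let $F$ be a finite set of reflections containing those used in the chains and all reflections of members of $\mathcal Q$. For each $P\in\mathcal Q$ and each coordinate on $\Sigma_P$, with $m=m_P$, include in $\mathcal T$ the patterns
$$
\bt=(r_0,\dots,r_{m+1}),\qquad (r,\bt,r)\ \text{ for }r\in F,\qquad (\bt,r_0),\qquad (r_0,\dots,r_{2m}).
$$
Their lengths are at most $2m+2$. All realizations below are taken in one of the two intervals, which we call $J$. We write $\theta$ for $\theta_\gamma$.

\emph{Step 1: conjugation.} Realize $(r,\bt,r)$ and flip the two outer marks. The new vertex realizes the termwise conjugate $r\bt r$ at the inner marks. By Lemma~\ref{lem:move}(i), we get $\theta(\bt)=\theta(r\bt r)$.

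\emph{Step 2: change of coordinate.} Put $\bt_a^\pm=(r_a,r_{a\pm1},\dots,r_{a\pm(m+1)})$. These are all the polygon patterns of $P$. Realize $(\bt_0^+,r_0)$ at marks indexed by $0,\dots,m+2$. By Lemma~\ref{lem:move}(ii), we may replace the mark $0$ by the mark $m+2$ in the polygon of $\bt_0^+$. Its sequence of flips \eqref{eq:flips} becomes
$$
\{1,m+1\},\ \{2,m+2\},\ \{1,3\},\ \dots,\ \{m-1,m+1\},\ \{m,m+2\}.
$$
Let $e$ be the first edge of this loop. It has colour $r_1$. At its far endpoint, the marks $1,\dots,m+2$ have reflections $r_1,r_0,\dots,r_{1-m},r_{-m}$, so they realize $\bt_1^-$. The polygon $\Pi$ of this realization has the flips
$$
\{2,m+2\},\ \{1,3\},\ \dots,\ \{m,m+2\},\ \{1,m+1\}.
$$
Our loop is therefore homotopic to $e\Pi e^{-1}$, and $\theta(\bt_0^+)=\theta(\bt_1^-)$. Step~1 with $r=r_1$ gives $\theta(\bt_1^-)=\theta(\bt_1^+)$. Since the coordinate was arbitrary, all elements $\theta(\bt_a^\pm)$ are equal. Applying Step~1 along the chains proves (i).

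\emph{Step 3: the order.} Realize $(r_0,\dots,r_{2m})$ at marks indexed by $0,\dots,2m$. Let $Y$ be the set of even subsets of $\{0,\dots,2m\}$ of weight $m$. All of them give vertices. Put $E_b=\{b,b+m\}\in Y$ for $0\le b\le m$.

For $0\le b<m$, the polygon $\Pi_b$ with marks $b,\dots,b+m+1$ goes from $\varnothing$ to $E_{b+1}$, runs inside $Y$ to $E_b$, and returns to $\varnothing$. After cancelling backtracks, the product $\Pi_{m-1}\cdots\Pi_0$ goes from $\varnothing$ to $E_m$, runs inside $Y$ to $E_0$, and returns. The vertices $\varnothing,E_0,E_m$ form a triangle. So this product is freely homotopic to a loop with all vertices in $Y$.

We claim that any such loop is null-homotopic. Consider the infinite dihedral group with reflections $\rho_a(x)=2a-x$ of $\R$, $a\in\Z$, and its expression $(\rho_0,\rho_{-1},\rho_0,\dots)$ with positions $0,\dots,2m$. The subexpression $\mathbf 1=(1,\dots,1)$ has reflections $\rho_0,\dots,\rho_{2m}$. The product $\prod_{k\in K}\rho_k$ is the translation by $-2m$ if and only if $K\in Y$. By \eqref{eq:fold}, the map $K\mapsto\f_K\mathbf 1$ identifies $Y$ with the full vertex set of a subexpression graph of this group. It preserves adjacency and noncrossing squares in both directions. The infinite dihedral group has no finite parabolic subgroup of rank two. So, by Proposition~\ref{prop:basis}, every loop in this graph contracts across triangles and noncrossing squares. This proves the claim, and hence $\theta_{\gamma,P}^{\,m}=1$.

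Finally, each $\theta_{\gamma,P}$ can be represented in either of the two intervals, so these elements commute by Lemma~\ref{lem:copies}. Hence $z_P\mapsto\theta_{\gamma,P}$ defines a surjection onto $\Theta_\gamma$ from the sum of the relevant summands of $M$. Its composition with $h$ is the identity by Lemma~\ref{lem:polygon}. This proves (ii).
\end{proof}

\subsection{Long expressions}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
(i) Cut $\us$ into $6(\mu+2)$ consecutive \emph{blocks}, each containing a reduced expression of $w_0$ as a subsequence. By the subword property of the Bruhat order, every element of $W$ is the target of a subexpression of each block. If we select a reduced expression of $w_0$ in a block, then the gallery goes there from some chamber $xC$ to its opposite $xw_0C$, and so crosses every wall. It follows that an interval of $q+1$ blocks admits every pattern of length at most $q$ at every vertex. Indeed, we select $w_0$ in each of the first $q$ blocks, take at most one mark from each, and use the last block to restore the product over the interval.

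Group the blocks into three consecutive intervals $J_1,J_2,J_3$ of $2\mu+4$ blocks each. Proposition~\ref{prop:relations} applies with $\mathcal Q=\cP$ at every vertex $\gamma$. By Lemma~\ref{lem:copies}, the element $\theta_{\gamma,P}$ can be computed in any of the three intervals.

Consider an edge from $\gamma$ to $\gamma'=\f_{i,j}\gamma$. One of the three intervals, say $J$, contains neither $i$ nor $j$. Then either all or none of its elements lie between $i$ and $j$. By Lemma~\ref{lem:move}(i), changing the base point along the edge takes a $J$-copy of a polygon pattern to a $J$-copy of the same pattern or of a conjugate one. So it takes $\theta_{\gamma,P}$ to $\theta_{\gamma',P}$. The same is then true along any path. In particular, $\Theta_\gamma$ is central in $\pi_1(X,\gamma)$.

Next we show that every polygon is freely homotopic to a polygon with marks in $J_1$. Write $J_1$ as a union of consecutive intervals $D_0,\dots,D_{\mu+1}$ of two blocks each. Let the marks be $p_0<\dots<p_{m+1}$, and suppose inductively that $p_0,\dots,p_{a-1}$ lie to the left of $D_a$. If $p_a$ lies in $D_0\cup\dots\cup D_a$, we leave it in place. Otherwise $D_a$ contains no marks. Move the base vertex along a $D_a$-path to a vertex at which some position $j\in D_a$ has the same reflection as $p_a$. By Lemma~\ref{lem:move}(i), the polygon follows by a homotopy and keeps its pattern. There are no marks between $j$ and $p_a$, so Lemma~\ref{lem:move}(ii) lets us replace $p_a$ by $j$. This completes the inductive step.

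A $P$-polygon based at $\delta$ with marks in $J_1$ represents $\theta_{\delta,P}$. Hence every polygon, joined to $\gamma$ by any path, represents an element of $\Theta_\gamma$. By Proposition~\ref{prop:basis}, such loops generate $\pi_1(X,\gamma)$. Thus $\pi_1(X,\gamma)=\Theta_\gamma$, and $h$ maps this group isomorphically onto $M$.

The group $\pd(\Sub(\us,w))$ is the quotient of $\pi_1(X,\gamma)$ by the crossing squares. For each $P$ with $m=m_P$ even, the pattern $(r_0,r_{m/2},r_0,r_{m/2})$ is realized at some vertex and gives a crossing square. By Lemma~\ref{lem:crossing}, the quotient is $M/M_0\cong\bigoplus_{[P]}\Z/m'_P$.

(ii) Appending zeros changes neither the chains $c(\gamma)$ nor the colours, so it preserves $h$. The condition $h(\zeta)=0$ is therefore necessary for any $\underline u$.

Conversely, let $\mathcal Q$ be the finite set of those $P$ for which $\Sub(\us,w)$ contains a $P$-polygon, and take $\mathcal T$ from Proposition~\ref{prop:relations}. Since $\cC$ is connected, it has a closed edge path based at $w$ whose sequence of reflections contains each pattern of $\mathcal T$ as a subsequence. Let $\underline v$ be the expression read along this path, and put $\underline u=\underline v\,\underline v$.

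Let $\gamma$ be a vertex of $\Sub(\us,w)$, extended by zeros. Each of the two intervals occupied by $\underline v$ admits all of $\mathcal T$ at $\gamma$, as we see by replacing its zeros by ones. By Proposition~\ref{prop:basis}, the image of $\pi_1(\Sub(\us,w),\gamma)$ in $\pi_1(X(\us\,\underline u,w),\gamma)$ is generated by $\{1,\dots,n\}$-copies of polygon patterns of members of $\mathcal Q$. By Lemma~\ref{lem:copies}, this image lies in $\Theta_\gamma$, on which $h$ is injective.
\end{proof}

\begin{remark}
To obtain Table~1, it remains to count the classes $[P]$ with $m_P\ge3$. They are represented by the edges of the Coxeter diagram. Two adjacent edges labelled $3$ give subgroups that are conjugate in a subgroup of type $A_3$. In the types listed, this leaves one class for each label that occurs, except for the two edges labelled $3$ in $F_4$. These give different classes, because their reflections are not conjugate.
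\end{remark}

\end{document}
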